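\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\MP}{\mathit{MP}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\EG}{\mathsf{EG}}
\newcommand{\PEG}{\mathsf{P}^{\mathsf{EG}}}
\newcommand{\Recharge}{\mathsf{Recharge}}

\title{A Short Proof of Mean-Payoff Optimality in Pumpable Energy Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an energy Markov decision process (EMDP), every transition changes a counter and earns a reward. The controller maximizes the expected mean payoff and must never let the counter become negative. Br\'azdil, Ku\v{c}era, and Novotn\'y showed that strongly connected pumpable EMDPs have optimal strategies, computable in polynomial time with an oracle for energy games. We give a short proof of their theorem. Pumpability becomes a reachability condition, and one finite-horizon estimate yields the value, an optimal strategy, and finite-memory $\varepsilon$-optimal strategies.
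\end{abstract}

\section{Introduction}

\emph{Energy Markov decision processes (EMDPs)} model stochastic systems that earn rewards while drawing on a stored resource. The resource is an integer counter, and a strategy is \emph{safe} if no run takes the counter below zero. In particular, a safe strategy cannot lose energy on average, and the best mean payoff under this weaker constraint is the optimum $f^*$ of a linear program. The main theorem of Br\'azdil, Ku\v{c}era, and Novotn\'y~\cite[Theorem~1]{BKN} rests on the fact that some safe strategy attains $f^*$ when the EMDP is strongly connected and \emph{pumpable}, i.e., when the counter can always be safely raised above any bound.
\medskip

\noindent
\textbf{Our Contribution.}
We give a simpler proof of all five parts of that theorem, and make explicit a convention on connectivity that it needs (Remark~\ref{rem:conn}). The second theorem of~\cite{BKN}, on approximation in general EMDPs, is a separate result and is not treated here. The proof has to answer two questions.
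\smallskip

\noindent
\textbf{[Q1]}. \emph{How does one recognize a pumpable EMDP, and how does one pump?}
\smallskip

\noindent
\textbf{[Q2]}. \emph{How can a solution of the linear program be played safely at no cost in mean payoff?}
\smallskip

In~\cite{BKN}, the first question is reduced to energy B\"uchi MDPs and then to energy B\"uchi games. For the second, the solution is split into components, and two types of ``core'' are treated by different strategies. One type needs hitting probabilities of one-counter Markov chains. The other needs pumping thresholds of order $k^{3/4}$ in stage $k$, and tail bounds for six kinds of failure. In both cases the aim is to show that the counter runs low only finitely often. Our answers are as follows.
\smallskip

\noindent
\textbf{[A1]}. Measure the counter from the least safe level of the current state. Then the EMDP is pumpable iff every state can reach a positive update through non-negative updates. To pump, choose a non-negative update at random.
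\smallskip

\noindent
\textbf{[A2]}. Let the counter run low as often as it will. Each time, pause, recharge, \emph{return to the same state}, and resume. The pauses do not affect the law of the remaining steps, and their number is bounded in terms of the largest deficit of these steps, which is sublinear in expectation. Moreover, if we start walks in the proportions given by the stationary distribution of the solution, all expected frequencies are exactly right, however many components the solution has.
\smallskip

This gives a nearly optimal strategy for a finite horizon, with no case distinction. Repeating it gives a finite-memory $\varepsilon$-optimal strategy, and letting the horizon grow gives an optimal one.
\medskip

\noindent
\textbf{Related Work.}
The linear program, and the plan of alternating between its solution and a pumping strategy, are taken from~\cite{BKN}. That paper builds on~\cite{BBCFK}, where phases of growing length are also used. Its pumping lemma relies on the B\"uchi case of~\cite{CD}; see~\cite{MSTW} for a discussion of this dependence. Mayr et al.~\cite{MSTW} use ``bailout'' strategies for energy-parity objectives, and our example requiring infinite memory works like theirs. Dantam and Mayr~\cite{DM} show that finite memory suffices for safety together with almost surely positive mean payoff. They also allow infinitely many bailouts, whose frequency they bound when the recorded energy is capped. Their result concerns strict inequalities and does not give attainment of the optimum.

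Reweighting by a potential is standard in mean-payoff games~\cite{GKK,LP}. Bounding the total top-up by the largest deficit is the reflection argument of queueing theory~\cite{Lindley}. In information theory, Ozel and Ulukus~\cite{OU} showed that, with an unlimited battery, a hard energy constraint costs no more than an average one.

\section{Preliminaries}

We use the model of~\cite{BKN}. All numbers in the input are written in binary.

\begin{definition}[EMDP]
An \emph{EMDP} $\calE$ is a finite directed graph $(S,T)$ of \emph{states} and \emph{transitions} in which every state has a successor. Each state is \emph{controllable} or \emph{stochastic}. The transitions $(s,t)$ leaving a stochastic state $s$ have positive rational probabilities $\Prob(s,t)$ with sum~$1$. Each transition $e$ has an \emph{update} $E(e)\in\mathbb{Z}$ and a \emph{reward} $r(e)\in\mathbb{Q}$.
\end{definition}

A \emph{configuration} $s(n)$ consists of a state $s$ and a counter value $n$, and taking $e$ adds $E(e)$ to the counter. We call $e$ \emph{positive} or \emph{non-negative} if $E(e)$ is. A \emph{strategy} assigns to every finite path ending in a controllable state a distribution on the outgoing transitions. It is \emph{finite-memory} if this distribution depends only on the current state and on the state of a deterministic finite automaton reading the path. A strategy is \emph{safe in $s(n)$} if the counter stays non-negative on all paths from $s(n)$ that the strategy allows. A configuration is \emph{safe} if it has a safe strategy. The \emph{mean payoff} of a run with transitions $e_1,e_2,\dots$ is $\MP=\liminf_{\ell\to\infty}\frac1\ell\sum_{i\le \ell}r(e_i)$.

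\begin{definition}[Value]
The \emph{value} $\Val(s(n))$ is the supremum of $\Ex^\sigma_s[\MP]$ over the strategies $\sigma$ safe in $s(n)$, and $-\infty$ if there are none. A strategy safe in $s(n)$ is \emph{$\varepsilon$-optimal} there if it achieves at least $\Val(s(n))-\varepsilon$, and \emph{optimal} if it achieves $\Val(s(n))$.
\end{definition}

Safety depends only on the \emph{energy game} in which an adversary owns the stochastic states. Let $\EG$ be the problem of deciding safety of a configuration in an energy game. A \emph{$\PEG$ algorithm} runs in polynomial time and may ask an oracle whether a configuration of its input EMDP is safe. The \emph{gap threshold problem} is to distinguish $\Val(s(n))\ge x$ from $\Val(s(n))\le x-\varepsilon$, given $\calE$, $s(n)$, $x$, and $\varepsilon>0$.

Besides polynomial-time linear programming, we use three standard facts. The first is from~\cite{BCDGR}; for the others see~\cite[Chapters 12 and 14]{Williams}.
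\begin{description}
\item[(F1)] If $s(n)$ is safe for some $n$, then it is safe for $n=|S|\cdot\max_e|E(e)|$.
\item[(F2)] (Doob's inequality.) Every square-integrable martingale $Z_0,\dots,Z_n$ satisfies $\Ex[\max_j|Z_j|]\le 2\,\Ex[Z_n^2]^{1/2}$.
\item[(F3)] (Strong law.) If $\Delta_1,\Delta_2,\dots$ are martingale differences, $0<L_j\uparrow\infty$ are constants, and $\sum_j\Ex[\Delta_j^2]/L_j^2<\infty$, then $(\Delta_1+\dots+\Delta_j)/L_j\to0$ almost surely.
\end{description}

\section{The Results}

Let $m(s)$ be the least $n\ge0$ for which $s(n)$ is safe, or $\infty$ if there is none. The \emph{safe part} of $\calE$ is the subgraph induced by the states with $m(s)<\infty$. We assume that it is non-empty, since otherwise there is nothing to optimize.

\begin{definition}
A strategy is \emph{pumping in $s(n)$} if it is safe in $s(n)$ and the counter is almost surely unbounded. An EMDP is \emph{pumpable} if every safe configuration has a pumping strategy. An \emph{SP-EMDP} is a pumpable EMDP whose safe part is strongly connected.
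\end{definition}

\begin{remark}\label{rem:conn}
In~\cite{BKN}, strong connectivity is required of the whole graph. The construction there uses the largest, over all states, of the least pumpable counter values. It thus presupposes that every state has a safe configuration, and then the two definitions agree.

Some such convention is necessary. Take two controllable states with loops of update $+1$ and rewards $0$ and $1$. Join both, in both directions and with update $0$, to a stochastic state with a loop of update $-1$. This EMDP is pumpable and its graph is strongly connected, but it has safe configurations of values $0$ and $1$. So part~2 below would fail, and the appendix shows the same for parts~3 and~4. Our proofs of parts~1 and~5 are valid for both definitions.
\end{remark}

\begin{theorem}[Br\'azdil, Ku\v{c}era, Novotn\'y]\label{thm:main}
\begin{enumerate}
\item Deciding whether an EMDP is an SP-EMDP is $\EG$-hard, and can be done by a $\PEG$ algorithm.
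\item All safe configurations of an SP-EMDP have the same value, and a $\PEG$ algorithm computes it.
\item Every SP-EMDP has a strategy that is optimal in all safe configurations, and a $\PEG$ algorithm computes a finite description of it. Optimal strategies may need infinite memory.
\item For every $\varepsilon>0$, every SP-EMDP has a finite-memory strategy that is $\varepsilon$-optimal in all safe configurations, and a $\PEG$ algorithm computes a finite description of it.
\item The gap threshold problem is $\EG$-hard on SP-EMDPs.
\end{enumerate}
\end{theorem}

We first prepare three tools. The strategies are then constructed in Section~\ref{sec:strat}, and the lower bounds are proved in Section~\ref{sec:lower}.

The \emph{normal form} of $\calE$ is its safe part, with the same rewards and probabilities, and with the updates
\[
  \hat E(s,t)=m(s)+E(s,t)-m(t).
\]

\begin{lemma}\label{lem:normal}
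The normal form is an EMDP computable by a $\PEG$ algorithm. For $n\ge m(s)$, a strategy is safe (or pumping) in $s(n)$ iff it stays in the safe part and is safe (or pumping) in the configuration $s(n-m(s))$ of the normal form.
\end{lemma}

\begin{proof}
By (F1), binary search with the oracle computes $m$. A safe strategy visits only safe configurations, that is, configurations $t(j)$ whose \emph{surplus} $j-m(t)$ is non-negative. Hence every state of the safe part has a successor in it, and a stochastic one has all its successors in it. The change of the surplus along $e$ is $\hat E(e)$, so the surplus is the counter of the normal form. Finally, a non-negative surplus implies a non-negative counter, and one is unbounded iff the other is.
\qed
\end{proof}

Until the end of Section~\ref{sec:strat} we replace $\calE$ by its normal form. Thus \emph{every configuration $s(0)$ is safe}. It follows that every state has a non-negative outgoing transition, and that all transitions leaving stochastic states are non-negative. Let $\pi$ be the strategy that chooses uniformly among the non-negative outgoing transitions. Under $\pi$ the counter never decreases. Let $\rho$ be the minimum of $1/|S|$ and all the probabilities $\Prob(s,t)$.

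\begin{lemma}\label{lem:pump}
$\calE$ is pumpable iff from every state there is a path of non-negative transitions ending with a positive one. In that case, from every state, $\pi$ takes a positive transition within expected time $|S|\rho^{-|S|}$.
\end{lemma}

\begin{proof}
Suppose that $s$ has no such path. With counter $0$, a safe strategy can take only non-negative transitions. By induction it keeps the counter at $0$ forever from $s(0)$, so $\calE$ is not pumpable. Conversely, suppose that every state has such a path. A shortest one has length at most $|S|$, and $\pi$ follows it with probability at least $\rho^{|S|}$. This gives the time bound and shows that $\pi$ is pumping.
\qed
\end{proof}

Once $m$ is known, both pumpability and strong connectivity are therefore decided by graph search. This proves the upper bound in Theorem~\ref{thm:main}\,(1).

The third tool is the linear program of~\cite{BKN}. It has a variable $f_e\ge0$ for each transition $e$, and $p_s$ abbreviates $\sum_t f_{(s,t)}$.
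\begin{align}
\textbf{maximize}\quad \textstyle\sum_e f_e\,r(e)\quad\text{subject to}\quad
 \textstyle\sum_e f_e&=1, \label{eq:sum}\\
 f_{(s,t)}&=\Prob(s,t)\,p_s &&\text{for stochastic } s, \label{eq:stoch}\\
 \textstyle\sum_t f_{(t,s)}&=p_s &&\text{for all } s, \label{eq:flow}\\
 \textstyle\sum_e f_e\,E(e)&\ge0. \label{eq:energy}
\end{align}

\begin{lemma}\label{lem:lp}
The program has an optimal value $f^*$, and $\Val(s(n))\le f^*$ for all $s(n)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be safe in $s(n)$, and let $f^\ell_e$ be the expected fraction of the first $\ell$ steps that use $e$. The vector $f^\ell$ satisfies \eqref{eq:sum} and \eqref{eq:stoch}. It satisfies \eqref{eq:flow} up to $1/\ell$ and, by safety, \eqref{eq:energy} up to $n/\ell$. So any limit point $f$ of these vectors is feasible, and Fatou's lemma gives
\[
 \Ex^\sigma_s[\MP]\le\liminf_{\ell\to\infty}\sum_e f^\ell_e\,r(e)\le\sum_e f_e\,r(e).
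\]
The feasible set is compact, so the maximum is attained.
\qed
\end{proof}

\subsection{Strategies in Strongly Connected and Pumpable EMDPs}\label{sec:strat}

Let $\calE$ be an SP-EMDP in normal form. Put
\[
 M=\max_e|E(e)|\ge 1,\qquad R=1+\max_e|r(e)|,\qquad C=2|S|^2M\rho^{-2|S|}.
\]
Connectivity and pumpability are needed only for the following routine.

\begin{lemma}\label{lem:recharge}
For every state $q$ there is a routine $\Recharge(q)$ which, started in any state, never takes the counter below its initial value, and stops within expected time $C$ in the state $q$ with the counter increased by at least $M$.
\end{lemma}

\begin{proof}
An \emph{attempt} first plays $\pi$ until $|S|M$ positive transitions have been taken. It then tries to follow a fixed shortest path to $q$, and fails as soon as a stochastic state deviates from this path. The routine makes attempts until one succeeds.

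The first part of an attempt gains at least $|S|M$ and never decreases the counter. The second part has at most $|S|-1$ steps, each costing at most $M$. This proves the claims about the counter. Given any past, an attempt succeeds with probability at least $\rho^{|S|}$, and by Lemma~\ref{lem:pump} its expected length is at most $|S|^2M\rho^{-|S|}+|S|\le C\rho^{|S|}$. So the expected total time is at most $C$.
\qed
\end{proof}

Compute a rational optimal solution $f$ of the linear program. In a controllable state $s$ with $p_s>0$, let the strategy $\mu$ take $(s,t)$ with probability $f_{(s,t)}/p_s$. By \eqref{eq:stoch}, stochastic states with $p_s>0$ obey the same rule. By \eqref{eq:flow}, the resulting Markov chain stays in the support of $p$, and $p$ is a stationary distribution. Hence, if the initial state has distribution $p$, the transition taken in each step has distribution $f$.

Let $N$ be a common denominator of the numbers $p_s$, and let $q_1,\dots,q_N$ list the states in a fixed order, with $s$ repeated $Np_s$ times. For $k\ge1$, a \emph{batch} consists of $N$ independent $\mu$-walks of length $k$, started in $q_1,\dots,q_N$. By stationarity, a batch uses each transition $e$ exactly $Nkf_e$ times in expectation. Therefore
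\begin{equation}\label{eq:batch}
 \Ex[\text{total reward of a batch}]=Nkf^*,\qquad
 \Ex[\text{total update of a batch}]\ge0 .
\end{equation}

\begin{proposition}\label{prop:finite}
For every $k\ge1$ there is a strategy $\tau_k$ for $Nk^3$ steps which, from every $s(n)$ with $n\ge0$, keeps the counter non-negative and earns an expected average reward of at least $f^*-12RC/k$.
\end{proposition}

\begin{proof}
The following procedure plays $k^2$ batches and pays for them from an account $c$.
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\qquad\=\kill
\>$c:=0$\\
\>\textbf{repeat} $k^2$ times:\\
\>\>\textbf{for} $i=1,\dots,N$:\\
\>\>\>$\Recharge(q_i)$\\
\>\>\>\textbf{repeat} $k$ times:\\
\>\>\>\>\textbf{if} $c<M$ \textbf{then} $\{\,\Recharge(\text{current state})$;\ \ $c:=c+M\,\}$ \`(\emph{top-up})\\
\>\>\>\>take one transition $e$ according to $\mu$;\ \ $c:=c+E(e)$ \`(\emph{work step})
\end{tabbing}
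The strategy $\tau_k$ consists of the first $Nk^3$ steps of this procedure, counting the steps made inside $\Recharge$.

Before each work step we have $c\ge M$. So by Lemma~\ref{lem:recharge}, the invariant $0\le c\le\text{counter}$ holds throughout, and $\tau_k$ keeps the counter non-negative.

To estimate the reward, let the procedure run to its end. A top-up almost surely returns to the state where it began. Hence \emph{the work steps are distributed exactly as $k^2$ independent batches}. By \eqref{eq:batch}, their expected total reward is $Nk^3f^*$.

Let $-D\le0$ be the least total update of a prefix of the sequence of work steps. Let $Y_j$ be the total update of the $j$-th batch, and put $Z_j=\sum_{i\le j}(Y_i-\Ex[Y_i])$. The $Y_j$ are independent, with $|Y_j|\le NkM$ and $\Ex[Y_j]\ge0$. A prefix consists of some number $j\geq 0$ of full batches and fewer than $Nk$ further steps, so its total update is at least $Z_j-NkM$. By (F2),
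\[
 \Ex[D]\le NkM+2\sqrt{k^2(NkM)^2}\le 3Nk^2M .
\]
If there are $b\ge1$ top-ups, then just before the last one we have $(b-1)M-D\le c<M$. So in all cases $b\le2+D/M$, and the expected number of calls of $\Recharge$ is at most $Nk^2+2+3Nk^2\le6Nk^2$. Given the past, each call has expected length at most $C$. The total number $W$ of steps made inside these calls thus satisfies $\Ex[W]\le6Nk^2C$.

The first $Nk^3$ steps arise from the $Nk^3$ work steps by exchanging at most $W$ of them for other steps, and each exchange loses at most $2R$. So the expected total reward of $\tau_k$ is at least $Nk^3f^*-12RCNk^2$.
\qed
\end{proof}

\paragraph{The value and the strategies in Theorem~\ref{thm:main}\,(2)--(4).}
Play $\tau_{k_1},\tau_{k_2},\dots$ one after another, where either
\[
 \text{(a)}\quad k_j=j\qquad\text{or}\qquad\text{(b)}\quad k_j=\lceil12RC/\varepsilon\rceil\ \text{ for all } j.
\]
By Proposition~\ref{prop:finite}, both strategies are safe in every $s(n)$ with $n\ge0$. Let $\ell_j=Nk_j^3$ be the length of phase $j$, let $G_j$ be its total reward, and put $L_j=\ell_1+\dots+\ell_j$. In both cases $\ell_j/L_j\le4/j$. The martingale differences $\Delta_j=G_j-\Ex[G_j\mid\text{earlier phases}]$ satisfy $|\Delta_j|\le2R\ell_j$, so (F3) applies. Together with Proposition~\ref{prop:finite}, it gives almost surely
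\[
 \liminf_{j\to\infty}\frac{G_1+\dots+G_j}{L_j}\ \ge\ f^*-\lim_{j\to\infty}\frac1{L_j}\sum_{i\le j}\ell_i\,\frac{12RC}{k_i}.
\]
The left-hand side equals $\MP$, because rewards are bounded and $\ell_j/L_j\to0$. The right-hand side is $f^*$ in case~(a), and at least $f^*-\varepsilon$ in case~(b). By Lemma~\ref{lem:lp}, every safe configuration has value $f^*$, strategy~(a) is optimal, and strategy~(b) is $\varepsilon$-optimal. Strategy~(b) starts afresh every $\ell_1$ steps, so it is finite-memory.

Both strategies are described by the procedure above, the normal form, the vector $f$, the number $N$ and, in case~(b), the number $k_1$. The list $q_1,\dots,q_N$ is not stored, since $q_i$ is found by comparing $i$ with the partial sums of the numbers $Np_s$. Once $m$ is known, these data and $f^*$ are computable in time polynomial in the binary sizes of $\calE$ and $\varepsilon$. By Lemma~\ref{lem:normal}, the same value and the same strategies serve for the original EMDP.
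\qed

\subsection{Lower Bounds}\label{sec:lower}

\paragraph{Infinite memory in Theorem~\ref{thm:main}\,(3).}
Take a controllable state $s$ and a stochastic state $t$ whose two transitions are equally likely:
\[
\begin{array}{l|cccc}
 e&\ (s,s)\ &\ (s,t)\ &\ (t,t)\ &\ (t,s)\ \\ \hline
 E(e)\ &+1&-1&+1&0\\
 r(e)&0&1&1&1
\end{array}
\]
This is an SP-EMDP in normal form. Giving frequency $1/3$ to each transition of reward $1$ is feasible, so the value is $1$. A finite-memory strategy induces a finite Markov chain. If it achieves $1$, then no reachable bottom component of this chain uses $(s,s)$. In such a component, any number of consecutive repetitions of the cycle $s\,t\,s$ has positive probability. Each repetition costs one unit, so the strategy is not safe.

\paragraph{Hardness in Theorem~\ref{thm:main}\,(5) and (1).}
Let $v(n)$ be a configuration of an energy game. Make the adversary's states stochastic, with uniform probabilities. Add a controllable state $z$ with a loop of update $+1$ and a transition to every other state. Replace each edge $(u,u')$ of the game by a transition, with the same update, from $u$ to a new stochastic state that moves to $u'$ or to $z$ with probability $1/2$ each. All unspecified updates and all rewards are $0$.

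Since $z(0)$ is safe, a configuration of the game is safe iff it is safe in this EMDP. From any safe configuration, a safe strategy reaches $z$ almost surely without leaving the safe part, and we can then loop in $z$ forever. Hence the EMDP is pumpable and its safe part is strongly connected, as is its whole graph. Now $\Val(v(n))$ is $0$ if $v(n)$ is safe in the game, and $-\infty$ otherwise. Taking $x=0$ and $\varepsilon=1$ proves part~5.

For part~1, add one more controllable state $a$, with transitions $(z,a)$ and $(a,a)$ of update $0$ and a transition $(a,v)$ of update $n$. The graph remains strongly connected, and $a(0)$ is safe. If $v(n)$ is safe, then from $a(0)$ we can safely move to $v(n)$ and on to $z$, so we still have an SP-EMDP. Otherwise a safe strategy must stay in $a(0)$ forever, and the EMDP is not pumpable. This completes the proof of Theorem~\ref{thm:main}.
\qed

\begin{thebibliography}{11}

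\bibitem{BBCFK}
Br\'azdil, T., Bro\v{z}ek, V., Chatterjee, K., Forejt, V., Ku\v{c}era, A.: Markov decision processes with multiple long-run average objectives. Logical Methods in Computer Science 10(1) (2014)

\bibitem{BKN}
Br\'azdil, T., Ku\v{c}era, A., Novotn\'y, P.: Optimizing the expected mean payoff in energy Markov decision processes. In: ATVA 2016. Full version: arXiv:1607.00678

\bibitem{BCDGR}
Brim, L., Chaloupka, J., Doyen, L., Gentilini, R., Raskin, J.-F.: Faster algorithms for mean-payoff games. Formal Methods in System Design 38(2), 97--118 (2011)

\bibitem{CD}
Chatterjee, K., Doyen, L.: Energy and mean-payoff parity Markov decision processes. In: MFCS 2011. LNCS 6907, pp. 206--218. arXiv:1104.2909

\bibitem{DM}
Dantam, M., Mayr, R.: Finite-memory strategies for almost-sure Energy-MeanPayoff objectives in MDPs. In: ICALP 2024. LIPIcs 297, article 133. arXiv:2404.14522

\bibitem{GKK}
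Gurvich, V.A., Karzanov, A.V., Khachiyan, L.G.: Cyclic games and an algorithm to find minimax cycle means in directed graphs. USSR Computational Mathematics and Mathematical Physics 28(5), 85--91 (1988)

\bibitem{LP}
Lifshits, Y., Pavlov, D.: Potential theory for mean payoff games. Journal of Mathematical Sciences 145(3) (2007)

\bibitem{Lindley}
Lindley, D.V.: The theory of queues with a single server. Proceedings of the Cambridge Philosophical Society 48(2), 277--289 (1952)

\bibitem{MSTW}
Mayr, R., Schewe, S., Totzke, P., Wojtczak, D.: MDPs with energy-parity objectives. In: LICS 2017. arXiv:1701.02546

\bibitem{OU}
Ozel, O., Ulukus, S.: Achieving AWGN capacity under stochastic energy harvesting. IEEE Transactions on Information Theory 58(10), 6471--6483 (2012)

\bibitem{Williams}
Williams, D.: Probability with Martingales. Cambridge University Press (1991)

\end{thebibliography}

\appendix
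\section{Technical Appendix: Connectivity of the Safe Part}

This appendix is not used in the proof. It completes Remark~\ref{rem:conn} by showing that parts~3 and~4 also fail if only the whole graph is assumed to be strongly connected. The example is adapted from~\cite[Fig.~2]{BKN}. The states $s,t,y,z$ are controllable, and $x,u$ are stochastic with uniform probabilities. The transitions are:
\[
\begin{array}{ll}
 \text{update } {+1}:\quad & (s,s),\ (z,z);\\
 \text{update } {-1}: & (t,x),\ (y,y),\ (u,u);\\
 \text{update } 0: & (s,t),\ (t,z),\ (x,t),\ (x,y),\ (y,s),\ (z,u),\ (u,s).
\end{array}
\]
The loop $(y,y)$ has reward $1$, and all other rewards are $0$. The graph is strongly connected. No configuration of $u$ is safe, and from every other state we can reach $s$ or $z$ at no cost. So the EMDP is pumpable.

We claim that $\Val(s(0))=1/2$. Every reward uses up a unit gained in a step without reward, so $\MP\le1/2$ on every safe run. Conversely, loop $h$ times in $s$ and then play in rounds. In round $j$, loop $j+3$ times in $s$, move to $t$, try $(t,x)$ until $y$ is reached, loop $j$ times in $y$, and return to $s$. If the total number of tries is about to exceed $h+3j$, move to $z$ and stay there. This strategy is safe. A round needs two tries on average, so by the law of large numbers the probability of moving to $z$ tends to $0$ as $h\to\infty$. All other runs have mean payoff $1/2$, which proves the claim.

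Since $x$ may return to $t$ arbitrarily often, after every visit to $t$ a safe strategy reaches $z$ with positive probability, and it must then stay there. A strategy that avoids $t$ earns nothing. Hence no safe strategy achieves $1/2$. With finite memory, the probability of reaching $z$ after a visit to $t$ is bounded away from zero. Then almost surely $t$ is visited finitely often and only finitely many rewards are collected, so the mean payoff is~$0$.

\end{document}
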